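\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title[Vertex theorems for arbitrary angles]{Vertex Theorems for Capillary Drops with Arbitrary Contact and Dihedral Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a disk-type capillary surface supported by planes is a portion of a sphere or of a plane whenever it has at most three vertices. The contact angles may take any values in $[0,\pi]$, the edges may be convex or reentrant, and the mean curvature may have either sign. The surface is not assumed to be continuous, bounded or of finite area at the vertices. This removes all restrictions on the data from the vertex theorems of Finn and McCuan, and the smoothness at the vertices from a theorem of Choe. The main step is an estimate for the winding of the Hopf differential at a vertex where the surface adheres to a whole segment of the edge.
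\end{abstract}

\maketitle

\section{Overview}

In zero gravity, a drop at rest against a system of planes has a free surface $\cS$ of constant mean curvature $H$ that meets each plane in a constant angle. Where the contact line passes from one plane to the next, $\cS$ has a \emph{vertex}. Finn and McCuan \cite{FM} asked when a disk-type surface with $V$ vertices must be spherical, in analogy with the theorems of Hopf \cite{Ho} and Nitsche \cite{Ni}. They proved sphericity for $V\le2$, provided that each dihedral angle $2\alpha$ is less than $\pi$ and that the two contact angles at each vertex give an interior point of the rectangle
\[
\cQ:\qquad |\gamma_1+\gamma_2-\pi|\le2\alpha,\qquad |\gamma_1-\gamma_2|\le\pi-2\alpha
\]
of Concus and Finn \cite{CF}. For $V=3$ they could also admit two open sides of $\cQ$, but they needed $\cS$ to be embedded and, in a trihedral angle, $H$ to have a prescribed sign. They conjectured that the sign condition is superfluous.

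Choe \cite{Ch} then showed by an index count that an immersed constant mean curvature disk bounded by curvature lines is totally umbilic if it has at most three corners with angle less than $\pi$. He assumes H\"older continuous second derivatives up to and including the corners, and for such surfaces his theorem settles the conjecture. Jia, Wang, Xia and Zhang \cite{JWXZ} proved sphericity for embedded surfaces of any topology and dimension that meet the edge of a convex wedge and are smooth there.

In all of these results a vertex is a point at which $\cS$ has a tangent plane, either by assumption or because the data are restricted. For general data this is not so. Over a convex corner with $|\gamma_1-\gamma_2|>\pi-2\alpha$, a capillary graph transversal to the walls is discontinuous \cite{La1}. Over a reentrant corner it can be discontinuous even when $\gamma_1=\gamma_2$ \cite{Ko,LS,La2}. The closure of $\cS$ then contains a segment of the edge, along which no contact angle is prescribed and which need not be a curvature line. Such a vertex amounts to two corners and an extra side, and the earlier arguments do not apply to it. Finn and McCuan report heuristic evidence that their restrictions on the contact angles and on the dihedral angles are in general necessary. We will show that neither has to be assumed.

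Let $D$ be the closed unit disk, let $v_1,\dots,v_V$ be points of $\partial D$, and put $D_v=D\setminus\{v_1,\dots,v_V\}$. The components of $\partial D\cap D_v$ are called \emph{arcs}. The surface $\cS$ is given by a map $X:D_v\to\R^3$, subject to the following three conditions. (The letters A and B denote the hypotheses of \cite{FM}.)

\medskip
\noindent{\bf Hypothesis C.}

\smallskip
\noindent{\small\bf 1. Smoothness Condition:} \emph{In suitable local coordinates on $D_v$, ranging over disks or half disks, $X$ is a $C^2$ immersion of constant mean curvature.}

\smallskip
\noindent{\small\bf 2. Contact Condition:} \emph{Each arc is mapped into a plane, which $\cS$ meets along that arc in a constant angle belonging to $[0,\pi]$.}

\smallskip
\noindent{\small\bf 3. Vertex Condition:} \emph{Each $v_j$ satisfies {\rm(P)} or {\rm(E)}.}
\begin{itemize}
\item[(P)] \emph{$X$ has a limit in $\R^3$ at $v_j$.}
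\item[(E)] \emph{There are a deleted neighborhood $U$ of $v_j$ and a closed wedge $\cW$, with edge $\cL$ and opening $0<2\alpha<2\pi$, such that $X(U)\subset\cW\setminus\cL$ and $\operatorname{dist}(X,\cL)\to0$ at $v_j$. The two boundary arcs of $U$ go into the two faces of $\cW$, one into each, with constant contact angles $\gamma_1,\gamma_2$. If $2\alpha>\pi$, then $X$ is one-to-one on $U$. If $\gamma_1$ or $\gamma_2$ equals $0$ or $\pi$, then $X|_U$ is a graph.}
\end{itemize}

\medskip
Here ``graph'' means that $X$, followed by orthogonal projection along $\cL$, extends to a homeomorphism of $U\cup\{v_j\}$ onto a neighborhood of the apex in the cross section of $\cW$. The angles are given by $\cos\gamma_k=N\cdot\nu_k$, where $N$ is the unit normal of $\cS$ and $\nu_1,\nu_2$ are the inner unit normals of the faces. Our conditions on $(\gamma_1,\gamma_2)$ do not depend on the sign of $N$.

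Hypothesis A of \cite{FM} includes (P). Hypothesis B of \cite{FM} represents the surface near each $v_j$ as a graph over a deleted neighborhood of the apex, and so it gives all of (E). Thus Hypothesis C covers both, for all data.

Our result is that \emph{under Hypothesis C, a surface with $V\le3$ lies on a sphere or on a plane}. More precisely, every other surface satisfies
\[
V\ \ge\ 4+Z_b+2Z_i,
\]
where $Z_i$ and $Z_b$ count its umbilics in the interior and on the contact lines (Theorem~\ref{t1}). When $V\le3$, the continuity of $\cS$ at the vertices and, at convex edges, the condition $(\gamma_1,\gamma_2)\in\cQ$ become conclusions (Theorem~\ref{t2}). The last two requirements in (E) are used only in Lemma~\ref{turn} and in Section~\ref{s5}, respectively. We do not know whether they can be dropped.

Section~\ref{s2} fixes the notation and describes the idea. Section~\ref{s3} collects examples showing that the bound on $V$ is sharp. The proof is given in Section~\ref{s4}, except for one estimate for the contact angles $0$ and $\pi$, which is supplied in Section~\ref{s5}. In the Appendix we show that, as in \cite{Ch}, smooth corners with angle at least $\pi$ need not be counted.

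\section{Outline of proof}\label{s2}

Orient $\cS$ so that $H\ge0$, and let $z=x+iy$ be a positively oriented conformal parameter. We write
\[
\lambda=|X_x|^2=|X_y|^2,\qquad N=\lambda^{-1}X_x\times X_y,\qquad G=X_x-iX_y .
\]
With the scalar product extended bilinearly, conformality and the equation $\Delta X=2H\lambda N$ become
\begin{equation}\label{G}
G\cdot G=0,\qquad |G|^2=2\lambda,\qquad G_{\bar z}=H\lambda N .
\end{equation}
Let $l,m,n$ be the coefficients of the second fundamental form, and put
\begin{equation}\label{Phi}
\Phi=(l-n)-2im=2\,G_z\cdot N .
\end{equation}
The Hopf differential $\Phi\,dz^2$ is holomorphic, and its zeros are the umbilics \cite{Ho}. It vanishes identically only if $\cS$ lies on a sphere or on a plane.

Along a contact line, the derivative of $N$ is orthogonal both to $N$ and to the normal of the support plane, and it vanishes if these are parallel. Hence the contact line is a curvature line; this is Joachimsthal's theorem, used in the same way in \cite{FM,Ch}. Consequently $\Phi$ is real wherever a contact line corresponds to a piece of the real axis, and it continues across that piece by reflection.

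We will parametrize $\cS$ over the upper half plane. Each vertex $v_j$ then corresponds to a compact real interval $I_j$, which may be a point. Let $\Gamma_j$ be a path that passes closely above $I_j$ from left to right, has its ends on the real axis, and avoids the zeros of $\Phi$. We define the integer
\[
\ind\Gamma_j=\frac1\pi\,\bigl(\text{increment of $\arg\Phi$ along $\Gamma_j$}\bigr).
\]
By the argument principle these integers have sum at least $4$. Up to this point the argument is the index count of Hopf and Choe. What has to be proved is that $\ind\Gamma_j\le1$ at every vertex.

If $I_j$ is a point, we show that $\Phi$ has at most a simple pole there. If $I_j=[a,b]$ with $a<b$, then $X$ maps $(a,b)$ into the edge; let $h(x)$ be the height along the edge. Now $\Phi$ is not real on $(a,b)$, but a straight line has normal curvature zero, and therefore $\re\Phi=-2H\lambda\le0$. So $\Phi$ cannot wind about the origin along the segment. Each end contributes at most $1$ to the index, and it contributes only when $\Phi$ has a singularity of order $-\frac12$ with a positive coefficient. This gives the bound $2$.

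To reduce $2$ to $1$ we use the fact that the contact lines stay in their half planes. A contribution at $a$ then forces $h'(a)<0$, and a contribution at $b$ forces $h'(b)>0$. If both occur, the boundary of $\cS$ must turn back along the edge. At the turning point $\Phi$ has a zero, and this zero cancels the excess.

\section{Examples; the case $V=4$}\label{s3}

The number three cannot be raised. As is noted in \cite[Section 3]{FM}, where the observation is credited to Wente, a piece of a horizontal circular cylinder is a capillary graph over a rectangle. It has four vertices and no umbilics, and so it gives equality in Theorem~\ref{t1}.

Vertices that satisfy (E) but not (P) already occur for $V=4$. Huff and McCuan \cite{HM} construct minimal graphs over a square with contact angles alternately $\gamma$ and $\pi-\gamma$. For $\pi/4<|\gamma-\pi/2|<\pi/2$ these graphs jump at the corners. So the continuity asserted in Theorem~\ref{t2} is not a local property.

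Finally, in (E) it would not suffice for the distance to the edge to be bounded. The part of a circular cylinder with axis $\cL$ that lies in $\cW$ is a disk with two boundary points removed. It satisfies all the other requirements, with $\gamma_1=\gamma_2=\pi/2$.

\section{The drop configuration}\label{s4}

We assume Hypothesis C. In all the lemmas of this section and the next we also assume that $\Phi\not\equiv0$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{unif}
There are disjoint compact real intervals $I_1,\dots,I_V$, possibly reduced to points, and a conformal $C^1$ diffeomorphism $z$ of $D_v$ onto $(\{y\ge0\}\cup\{\infty\})\setminus\bigcup I_j$. A point tends to $v_j$ if and only if its image tends to $I_j$. We may suppose that $\infty$ does not correspond to an umbilic.
\end{lemma}

\begin{pf}
The induced metric is of class $C^1$. By the theorems of Korn--Lichtenstein and Kellogg it has $C^1$ isothermal coordinates up to the arcs, so that $D_v$ is a bordered Riemann surface. Its interior is simply connected and its border is not empty, so the interior is conformally a disk. By reflection, the uniformizing map extends conformally to the border, and takes the arcs onto disjoint open arcs of the circle.

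A cross-cut of $D$ that cuts off $v_j$ goes into a cross-cut of the disk. As such cross-cuts shrink to $v_j$, the regions cut off in the disk shrink to the closed arc or point between the images of the two ends adjacent to $v_j$. The zeros of the Hopf differential on the border are isolated, and a M\"obius transformation sends a border point that is not a zero to $\infty$.
\end{pf}

In this parameter $X$ is $C^1$ and $\Phi$ is continuous up to the arcs. Conformal parameters in which a corner opens into an interval were used for capillary graphs by Lancaster and Siegel \cite{LS}.

We now fix one vertex, with interval $I=[a,b]$. In case (P) let $\cL$ be any line through the limit point. Choose positively oriented coordinates with $\cL$ as the $X_3$-axis, and set
\[
Y=X_1+iX_2 .
\]
In case (E) we choose them so that $\cW=\{0\le\arg Y\le2\alpha\}$, with the arc to the left of $I$ lying in the face $\arg Y=0$. In both cases $Y$ extends continuously by zero to $I$. Since $|\nabla Y|^2=\lambda(1+N_3^2)$, we have
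\begin{equation}\label{Y}
|\nabla X|^2\le2|\nabla Y|^2,\qquad |\Delta Y|\le2H|\nabla Y|^2 .
\end{equation}
Where $4H|Y|\le1$ this gives $\Delta|Y|^2\ge|\nabla Y|^2$, and hence
\begin{equation}\label{sub}
\re(eY)+2H|Y|^2\quad\text{is subharmonic for each constant $e$ with $|e|=1$.}
\end{equation}
We work in a neighborhood of $I$ in which $|Y|\le\eps_0$ and which, in case (E), lies in $U\cup I$. Here $\eps_0=\eps_0(H)$ is small enough for \eqref{sub} and for the next lemma. That lemma and the use of \eqref{sub} follow the method of Heinz \cite{He}.

\begin{lemma}\label{int}
If $|Y|\le\eps\le\eps_0$ on a disk of radius $d$ in the upper half plane, then $d|\nabla X|+d^2|\nabla^2X|\le C\eps$ at its center, with $C=C(H)$.
\end{lemma}

\begin{pf}
We may assume that the closed disk lies in the open half plane. Let $z_0$ be its center, let $M=\max\,(d-|z-z_0|)|\nabla Y(z)|$ be attained at $z_1$, and put $\rho=d-|z_1-z_0|$. For $0<\theta\le\frac12$ we have $|\nabla Y|\le2M/\rho$ on the disk of radius $\theta\rho$ about $z_1$. The gradient estimate for Poisson's equation and \eqref{Y} give
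\[
M\le C_0\,(\eps/\theta+8H\theta M^2).
\]
If $M>4C_0\eps$, the choice $\theta=2C_0\eps/M$ yields $1\le32C_0^2H\eps$, which is false for small $\eps_0$. Thus $M\le4C_0\eps$, and $d|\nabla X|\le C\eps$ on the disk of radius $d/2$. The bound for $\nabla^2X$ follows from the interior estimates for $\Delta X=2HX_x\times X_y$.
\end{pf}

The following lemma will carry such estimates up to the contact lines.

\begin{lemma}\label{dbar}
Let $K_s$ be the closed disk of radius $s$ about a real point $x_0$, or else its upper half. Let $f$ be a continuous vector function on $K_s$, smooth off the real axis. For a half disk suppose that $|f|\le\mu$ on the diameter; for a disk put $\mu=0$.
\begin{itemize}
\item[(i)] If $|f|\le\eps|y|^{-k}$ with $k=1$ or $2$, and $|f_{\bar z}|\le A$, then $|f|\le C(\eps s^{-k}+sA+\mu)$ on $K_{s/2}$.
\item[(ii)] If $|f|\le\eps/|y|$, $|f_{\bar z}|\le\Lambda|f|^2$ and $\mu\le\eps/s$, and if $\Lambda\eps$ is less than a certain absolute constant, then $|f|\le C\eps/s$ on $K_{s/2}$.
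\item[(iii)] Let $R$ be holomorphic in an upper half disk about $0$, and continuous and real on the diameter away from $0$. If $y^2R=o(|z|^\sigma)$ as $z\to0$, then $R$ extends holomorphically to the punctured disk, and $R=o(|z|^{\sigma-2})$.
\end{itemize}
\end{lemma}

\begin{pf}
(i) The polynomial $p=(1-(z-x_0)^2/s^2)^k$ has modulus $(2|y|/s)^k$ on the circle, and modulus at least $(3/4)^k$ on $K_{s/2}$. The Cauchy transform of $pf_{\bar z}$ over $K_s$ is continuous and bounded by $CsA$. Subtracting it from $pf$ leaves a holomorphic function, to which we apply the maximum principle.

(ii) Let $M=\max\,(s-|z-x_0|)|f(z)|$ be attained at $z_1=x_1+iy_1$, and put $\rho=s-|z_1-x_0|$. Let $T=\max(2,3C)$, with $C$ from (i), and suppose that $\theta=T\eps/M\le\frac12$. Then $|y_1|\le\eps\rho/M\le\theta\rho/2$. On the disk or half disk of radius $\theta\rho$ about $x_1$ we have $|f|\le2M/\rho$. By (i),
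\[
M\le C\,(\eps/\theta+4\Lambda\theta M^2+\eps)\le\tfrac12M+4CT\Lambda\eps M ,
\]
which is false for small $\Lambda\eps$. Hence $M<2T\eps$.

(iii) Extend $R$ by reflection. The estimate is clear where $|y|\ge|z|/16$. At the remaining points apply (i), with $k=2$, to the disk of radius $|x|/2$ about $x$.
\end{pf}

\begin{lemma}\label{point}
If $a=b$, then $\Phi$ has at most a simple pole at $a$.
\end{lemma}

\begin{pf}
Since $Y\to0$, Lemma~\ref{int} gives $y^2\Phi\to0$ as $z\to a$. By Lemma~\ref{dbar}(iii), $\Phi=o(|z-a|^{-2})$.
\end{pf}

\subsection{Vertices that open into intervals}

In this subsection $a<b$.

\begin{lemma}\label{seg}
The functions $X$ and $\Phi$ are of class $C^\infty$ up to $(a,b)$. On $(a,b)$, with $h(x)=X_3(x,0)$,
\begin{equation}\label{onseg}
\partial_yX_3=0,\qquad \lambda=h'^2,\qquad \re\Phi=-2H\lambda,
\end{equation}
and $\Phi=0$ wherever $\lambda=0$. If $|Y|\le\eps\le\eps_0$ on a half disk of radius $d$ with diameter in $(a,b)$, then $|\nabla X|\le C\eps/d$ on the concentric half disk of radius $d/4$. The vertex does not satisfy {\rm(P)}.
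\end{lemma}

\begin{pf}
On such a half disk the functions \eqref{sub} are at most $2\eps$, and they vanish on the diameter. Comparison with harmonic measure gives $|Y|\le C\eps y/d$ on the half disk of radius $d/2$. The gradient bound follows from Lemma~\ref{int}, applied to disks of radius $y/2$.

Thus $\Delta X$ is locally bounded up to $(a,b)$, and $Y$, which vanishes there, is $C^1$ up to $(a,b)$. So $G_3^2=-G_1^2-G_2^2$ extends continuously, with boundary values $|Y_y|^2\ge0$. Since small half disks are connected, $G_3$ itself extends continuously, with real boundary values. Hence $X$ is $C^1$ up to $(a,b)$, where $X_1=X_2=\partial_yX_3=0$. Reflection shows that $\nabla X$ is H\"older continuous. The Schauder estimates for the Dirichlet and Neumann problems then give $X\in C^\infty$.

In the interior, $G_z$ is the sum of $\frac12\Phi N$ and a multiple of $G$. Together with $G\cdot G=0$, this gives
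\begin{equation}\label{square}
\Phi^2=4\,G_z\cdot G_z=-4\,G\cdot G_{zz}.
\end{equation}
Therefore $\Phi^2$, and with it $\Phi$, extends continuously and vanishes where $\lambda=0$. At the other points of $(a,b)$ the vector $X_{xx}$ is parallel to $X_x$, so that $l=0$ and $n=2H\lambda$. This proves \eqref{onseg}. Since $\re\Phi$ has smooth boundary values, $\Phi$ is smooth up to $(a,b)$.

Under (P) the function $h$ would be constant. Then $\Phi$ would vanish on $(a,b)$, and hence identically.
\end{pf}

We turn to the ends of $I$. It suffices to study the right end. Indeed, let $\tau$ be the reflection in the plane that bisects $\cW$. The surface $\tau X(-\bar z)$ satisfies the same hypotheses and normalizations, with the same $H$, and with
\begin{equation}\label{mirror}
\overline{\Phi(-\bar z)}\ \text{ in place of }\Phi(z),\qquad h(-x)\ \text{ in place of }h(x).
\end{equation}

While studying the right end we put $b=0$, and we rotate about $\cL$ so that $\cW=\{-2\alpha\le\arg Y\le0\}$. For small $x>0$ we then have
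\begin{equation}\label{wall}
X_2=0,\qquad X_1>0,\qquad \partial_yX_2\le0,\qquad N_2=c,
\end{equation}
with a constant $c\in[-1,1]$. The identity $X_y=N\times X_x$ gives, for these $x$,
\begin{equation}\label{obl}
\partial_yX_1=c\,\partial_xX_3,\qquad \partial_yX_3=-c\,\partial_xX_1 .
\end{equation}
If $|c|=1$, then $N$ is constant along the contact line, so that $l=m=0$ and
\begin{equation}\label{tang}
\Phi=-2H\lambda\quad\text{for }x>0 .
\end{equation}
In that case $H>0$, because $\Phi\not\equiv0$. If $|c|<1$, we make the invertible substitution
\[
f_1=G_1+icG_3,\qquad f_2=iG_2,\qquad f_3=G_3-icG_1 .
\]
By \eqref{onseg} and \eqref{obl}, $f_2$ and $f_3$ are real on the axis on both sides of $0$, while $f_1$ is real for $x>0$ and imaginary for $x<0$. By \eqref{G},
\begin{equation}\label{f}
f_1^2+f_3^2=(1-c^2)f_2^2,\qquad |f_{\bar z}|\le C|f|^2 .
\end{equation}

\begin{lemma}\label{small}
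For every $c\in[-1,1]$ we have $zG\to0$ as $z\to0$.
\end{lemma}

\begin{pf}
By Lemma~\ref{int}, $yG\to0$ and $y^2\Phi\to0$. So we need only consider points with $y<|z|/16$. For these we use the disk or half disk of radius $|x|/2$ about $x$. If $x<0$, apply Lemma~\ref{seg}. If $x>0$ and $|c|<1$, extend $f$ by $f(\bar z)=\overline{f(z)}$ and apply Lemma~\ref{dbar}(ii).

If $x>0$ and $|c|=1$, then Lemma~\ref{dbar}(i) gives $x^2\Phi(x)\to0$, and so $xG(x)\to0$ by \eqref{tang}. Now apply Lemma~\ref{dbar}(ii) to $G$ on the half disk.
\end{pf}

The next expansion is of the kind obtained by Dziuk \cite{Dz} at corners of a boundary curve. The exponent and the sign condition are familiar from the Signorini problem, and from minimal surfaces that attach to the rim of their support \cite{HN}. We give a proof, since no energy bound is available to us. All powers of $z$ are principal values.

\begin{lemma}\label{exp}
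If $|c|<1$, then $G$ is H\"older continuous in a closed half disk about $0$, and
\begin{equation}\label{expG}
G=G(0)+\beta\,(1,0,ic)\,z^{1/2}+O(|z|^{3/4}),\qquad\beta\ge0 .
\end{equation}
If $G(0)=0$, then $\beta=0$.
\end{lemma}

\begin{pf}
Given $\eta>0$, choose a half disk $K$ about $0$, of radius $r<1$, on which $|G|\le\eta/|z|$. Put $u=|z|^{1/2}|G|$. We first show that on $K$
\begin{equation}\label{ineq}
u(z)\le C_r+C\int_K\frac{|w|^{1/2}|G(w)|^2}{|w-z|}\,dA(w),
\end{equation}
where $C$ depends only on $H$ and $c$. We may assume $|z|\le r/2$. By \eqref{f}, $|G|\le C(|f_1|+|f_2|)$, so it suffices to estimate $z^{1/2}f_1$ and $z^{1/2}f_2$.

The function $z^{1/2}f_1$ is real on both halves of the diameter and is $o(|z|^{-1/2})$. We reflect it to the punctured disk. The Cauchy--Pompeiu formula has no contribution from the origin, and it gives the required bound.

As for $|f_2|=|\nabla X_2|$, consider the Green potential
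\[
P(z)=\frac1{2\pi}\int_K\log\left|\frac{z-w}{z-\bar w}\right|\Delta X_2(w)\,dA(w).
\]
Since $|\Delta X_2|\le C|w|^{-2}$, we have $|P|\le C\arg z\,(\pi-\arg z)$. Thus $X_2-P$ is bounded and harmonic, and vanishes on the diameter away from $0$. By reflection its gradient is bounded for $|z|\le r/2$. The gradient of the logarithmic kernel has modulus
\[
\frac{2\im w}{|z-w|\,|z-\bar w|}\le\frac{2}{|z-w|}\min\Bigl(1,\frac{2|w|}{|z|}\Bigr)\le\frac{C\,|w|^{1/2}}{|z|^{1/2}|z-w|}.
\]
This proves \eqref{ineq}.

It follows that $u\le C_r+C\eta\,\mathcal Tu$, where
\[
\mathcal Tu(z)=\int_K\frac{u(w)}{|w|\,|w-z|}\,dA(w).
\]
By scaling, $\mathcal T|z|^{-s}\le c_s|z|^{-s}$ for $0<s<1$, with $c_s$ independent of $r$. Fix $\eta$ so that $C\eta c_s\le\frac12$ for $s=\frac12$ and for $s=\frac18$. Starting from $u\le\eta|z|^{-1/2}$ and iterating, we find
\[
u\le2C_r|z|^{-1/8}+2^{-k}\eta|z|^{-1/2}\quad\text{for all }k .
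\]
Hence $G=O(|z|^{-5/8})$.

Now reflect $f_2$ and $f_3$ to the punctured disk. Their $\bar z$-derivatives are $O(|z|^{-5/4})$, so by the Cauchy--Pompeiu formula $f_2$ and $f_3$ are $O(|z|^{-1/4})$. By \eqref{f}, so is $f_1$. A repetition of this step shows that $f$ is bounded, and another shows that $f_2,f_3\in C^{3/4}$.

The function $z^{-1/2}f_1$ is real on the diameter. Both it and its $\bar z$-derivative are $O(|z|^{-1/2})$, and in particular belong to $L^3$. So it is of class $C^{1/3}$, and we denote its real value at $0$ by $(1-c^2)\beta$. Since
\[
(1-c^2)G_1=f_1-icf_3,\qquad (1-c^2)G_3=f_3+icf_1,
\]
we obtain the H\"older continuity of $G$ and the expansion \eqref{expG}.

For $x>0$, \eqref{obl} gives $f_1=(1-c^2)\partial_xX_1$. Hence $X_1=\frac23\beta x^{3/2}+o(x^{3/2})$, and $X_1>0$ implies $\beta\ge0$. Finally, if $G(0)=0$, then $f_2$ and $f_3$ are $O(|z|^{3/4})$. By \eqref{f} so is $f_1$, and $\beta=0$.
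\end{pf}

In particular, when $|c|<1$,
\begin{equation}\label{holder}
Y=O(|z|^{9/10})\quad\text{as }z\to0 .
\end{equation}
Lemma~\ref{l5} below, whose proof uses only what precedes this point, gives \eqref{holder} for $|c|=1$ as well.

\begin{lemma}\label{ends}
At the end $b$ one of the following holds.
\begin{itemize}
\item[(i)] $\limsup_{z\to b}\re\Phi\le0$.
\item[(ii)] $\Phi=\kappa(z-b)^{-1/2}+O(1)$ with $\kappa>0$, the map $X$ is $C^1$ up to $b$, and $h'(b)>0$.
\end{itemize}
The same is true at $a$, except that in {\rm(ii)} we have $\Phi=\kappa(a-z)^{-1/2}+O(1)$ and $h'(a)<0$.
\end{lemma}

\begin{pf}
By \eqref{mirror} we need only treat $b=0$. From \eqref{holder} and Lemmas \ref{int} and \ref{seg} we get $y^2\Phi=O(|z|^{9/10})$, and $\lambda(x)=O(|x|^{-1/5})$ for $x<0$. For a small $t_0>0$ we may therefore define
\[
\Psi(z)=-\frac{4H}{\pi}\,z^{1/2}\int_0^{t_0}\frac{\lambda(-t^2)}{z+t^2}\,dt .
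\]
As a function of $\zeta=z^{1/2}$, this is the Schwarz integral for the half plane $\re\zeta>0$ whose real part has the boundary values $-2H\lambda(-t^2)$ at $\zeta=it$ for $|t|<t_0$, and zero elsewhere. So $\re\Psi\le0$, and $\Psi$ is continuous up to $(-t_0^2,0)$, where $\re\Psi=\re\Phi$. Also $\Psi$ is real for $x>0$, and $|\Psi|\le C|z|^{1/2}/y$.

Hence $R=z^{1/2}(\Phi-\Psi)$ is real on both sides of $0$, and $y^2R=o(|z|)$. By Lemma~\ref{dbar}(iii) its singularity at $0$ is removable. With the real number $\kappa=R(0)$,
\[
\Phi=\kappa z^{-1/2}+\Psi+O(|z|^{1/2}).
\]
If $\kappa\le0$ we have (i), since $\re z^{-1/2}\ge0$.

Let $\kappa>0$. By dominated convergence $x^{1/2}\Psi(x)\to0$ as $x\downarrow0$, so $\Phi(x)>0$ for small $x>0$. By \eqref{tang} this excludes $|c|=1$. Thus Lemma~\ref{exp} applies. In particular $\lambda$ is H\"older continuous up to $0$, and so $\Psi$ is bounded near $0$.

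It remains to find the sign of $h'(0)$. The $\bar z$-derivative of the remainder in \eqref{expG} is $HX_x\times X_y$, which is H\"older continuous. By the interior estimate on the disk of radius $y/2$ about $iy$, the $z$-derivative of the remainder is $O(y^{-1/4})$ at $iy$. Therefore \eqref{Phi} gives
\[
\kappa=\lim_{y\downarrow0}\ \beta\,(1,0,ic)\cdot N(iy).
\]
It follows that $\beta>0$. Hence $G(0)\ne0$, and $N$ is continuous at $0$. There $X_x=(0,0,h')\ne0$ and $N=(N_1,c,0)$, so that $\kappa=\beta N_1$ and $N_1>0$. From $X_y=N\times X_x$ and \eqref{wall} we now get $-N_1h'=\partial_yX_2\le0$ at $0$. Thus $h'(0)>0$.
\end{pf}

We return to the normalization $\cW=\{0\le\arg Y\le2\alpha\}$. By a \emph{cross-cut about $I$} we mean a piecewise smooth simple path $\Gamma$ through the upper half plane, from a real point $p<a$ to a real point $q>b$, on which $\Phi\ne0$. We require that the closed region $\Omega$ between $\Gamma$ and $[p,q]$ lie in the neighborhood of $I$ fixed above. The same definition will be used when $a=b$. Since the zeros of $\Phi$ off $I$ are isolated, there are cross-cuts arbitrarily close to $I$.

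\begin{lemma}\label{turn}
If both ends are of the kind {\rm(ii)} in Lemma~\ref{ends}, then $\Phi$ takes arbitrarily small positive values in the interior of $\Omega$.
\end{lemma}

\begin{pf}
Here $X$ is continuous on $\Omega$, and $h'(a)<0<h'(b)$. So $h$ attains its minimum only in $(a,b)$. At a minimum point $x_0$, Lemma~\ref{seg} gives $G=0$, $\Phi=0$ and $\re\Phi'=0$. We first show that $x_0$ can be chosen so that
\begin{equation}\label{sign}
\im\Phi'(x_0)\le0 .
\end{equation}
In the expansions below we put $x_0=0$. Since $G_{\bar z}=O(|z|^2)$, we have $G=A_1z+A_2z^2+O(|z|^3)$, and $|A_1|=\sqrt2\,h''(0)$.

If $h''(0)=0$, then $A_1=0$ and $A_2\cdot A_2=0$. By \eqref{square}, $\Phi^2=O(|z|^3)$. So $\Phi'(0)=0$, and \eqref{sign} holds.

If $h''(0)>0$, put $E(x)=Y_y(x,0)$. As $|E|=|h'|$, we can write $E=h'e^{i\psi}$ near $0$, with $\psi$ real and smooth. For $x\ne0$ we have $N_1+iN_2=ie^{i\psi}$, and so $m=h'\psi'$. Hence, at $0$,
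\[
\im\Phi'=-2h''\psi',\qquad \im\bigl(\overline{E'}E''\bigr)=2h''^2\psi' ,
\]
and \eqref{sign} is equivalent to $\psi'(0)\ge0$. The Taylor polynomial of $Y$ of degree three is harmonic, so that
\begin{equation}\label{taylor}
Y=E'(0)\,xy+\tfrac16E''(0)\,(3x^2y-y^3)+O(|z|^4).
\end{equation}
The Jacobian $J=\im(\overline{Y_x}\,Y_y)$ is smooth and vanishes for $y=0$. From \eqref{taylor} we find
\begin{equation}\label{jac}
J=-y\,\bigl(h''(0)^2\psi'(0)\,|z|^2+O(|z|^3)\bigr).
\end{equation}

Suppose that $2\alpha\le\pi$. Then $\im Y\ge0$. Both polynomials in \eqref{taylor} change sign in the upper half plane, so $E'(0)$ and $E''(0)$ are real, and $\psi'(0)=0$. Thus \eqref{sign} holds at every minimum point.

Suppose that $2\alpha>\pi$, so that $X$ is one-to-one on $\Omega\setminus I$. By \eqref{jac}, it suffices to find a minimum point of $h$ that is a limit of interior points at which $J<0$.

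Let $0<\delta<\min_\Gamma|Y|$ be a regular value of $|Y|$, both in the interior and on $[p,a)\cup(b,q]$. The set $\{|Y|=\delta\}$ in $\Omega$ is a compact one-dimensional manifold, with boundary on these two intervals. Orient it so that $|Y|$ increases to the left. Along $[p,a)$ the function $|Y|$ crosses the level $\delta$ once more downward than upward. A component begins at each downward crossing and ends at each upward one. So some component $\sigma_\delta$ runs from $[p,a)$ to $(b,q]$.

As $\delta\to0$ the curves $\sigma_\delta$ converge to $I$, and their ends converge to $a$ and $b$. For small $\delta$, the minimum of $X_3$ on $\sigma_\delta$ is therefore attained at an interior point $z_\delta$. A subsequence of the $z_\delta$ converges to a minimum point of $h$.

The functions $(\arg Y,X_3)$ map $\sigma_\delta$ onto a simple regular curve in $[0,2\alpha]\times\R$, running from the left side to the right side. Prolong this curve by two horizontal rays. It then divides the plane into two parts, and the half plane below its lowest point belongs to the part on its right. At the lowest point the curve must consequently be moving to the right. Thus at $z_\delta$ the derivative of $\arg Y$ along $\sigma_\delta$ is positive, while $|Y|$ increases to the left. This means that $J(z_\delta)<0$, and \eqref{sign} is proved.

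Suppose now that the lemma is false. Then $\Phi$ takes no positive value in some open half disk about $x_0=0$. Being an open map, it omits $0$ there as well. So $(-\Phi)^{1/2}$ has positive real part, and Harnack's inequality gives $|\Phi(iy)|\ge c_0y^2$ for small $y$, with $c_0>0$. Hence
\[
\Phi=Az^k+O(|z|^{k+1}),\qquad A\ne0,\quad k=1\text{ or }2 .
\]
If $k=1$, then $A=-i|A|$ by \eqref{sign}. If $k=2$, then $\re A\le0$ by \eqref{onseg}. In either case $Ae^{ik\theta}$ crosses the positive real axis as $\theta$ runs through $(0,\pi)$. Then $\Phi$ takes a positive value on every small semicircle, a contradiction.
\end{pf}

\subsection{Main theorems}

\begin{lemma}\label{index}
At every vertex, each cross-cut $\Gamma$ about $I$ satisfies $\ind\Gamma\le1$.
\end{lemma}

\begin{pf}
We use the argument principle in the following form. Let $\Gamma'$ be a second path from the real axis to the real axis, lying below $\Gamma$ and separating it from $a$ and $b$. Let $F$ be holomorphic between the two paths, continuous and nonzero on them, and real on the two intervals joining their ends. Write $\ind_F$ for the increment of $\arg F$ divided by $\pi$. Then
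\begin{equation}\label{arg}
\ind_F\Gamma=\ind_F\Gamma'-k_b-2k_i ,
\end{equation}
where $k_i$ and $k_b$ count the zeros of $F$ between the paths and on the two intervals.

If $a=b$, take $F=\Phi$ and let $\Gamma'$ be a small semicircle. By Lemma~\ref{point}, $\ind_F\Gamma'\le1$.

If $a<b$, take $F=\Phi-\eps$ with $0<\eps<\min_\Gamma|\Phi|$. By continuity in $\eps$, $\ind_F\Gamma=\ind\Gamma$. Let $\Gamma'$ consist of small semicircles about $a$ and $b$, joined by the part of $I$ between them. On that part $\re F\le-\eps$, and we choose $\arg F$ in $(\pi/2,3\pi/2)$ there.

If an end is of the kind (i) in Lemma~\ref{ends}, then $\re F<0$ on its semicircle too, and so $\arg F=\pi$ at that end of $\Gamma'$. If $a$ is of the kind (ii), then $\arg F$ increases by $\pi/2+o(1)$ along the first semicircle, and so $\arg F=0$ at the beginning of $\Gamma'$. Likewise, if $b$ is of the kind (ii), then $\arg F=2\pi$ at the end of $\Gamma'$. Thus $\ind_F\Gamma'$ is the number of ends of the kind (ii).

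If this number is at most $1$, the lemma follows from \eqref{arg}. If it is $2$, then by Lemma~\ref{turn} we may choose $\eps$ to be a value of $\Phi$ in the interior of $\Omega$. For small semicircles we then have $k_i\ge1$, and so $\ind\Gamma\le0$.
\end{pf}

\begin{theorem}\label{t1}
Let $\cS$ satisfy Hypothesis C, and suppose that it lies neither on a sphere nor on a plane. Let $Z_i$ and $Z_b$ be the numbers of its umbilics in the interior and on the arcs, counted with their multiplicities as zeros of the Hopf differential. Then
\[
V\ge4+Z_b+2Z_i .
\]
\end{theorem}

\begin{pf}
In the parameter of Lemma~\ref{unif}, $z^4\Phi$ has a nonzero real limit at $\infty$. Choose disjoint cross-cuts $\Gamma_j$ about the intervals $I_j$. Apply the argument principle to a large half disk, with the regions below the $\Gamma_j$ removed and with small indentations at the real zeros of $\Phi$. The large semicircle contributes $-4\pi$, and a real zero of order $k$ contributes $-k\pi$. Hence
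\[
\sum_{j=1}^V\ind\Gamma_j=4+Z_b'+2Z_i',
\]
where $Z_b'$ and $Z_i'$ count the zeros outside the removed regions. By Lemma~\ref{index} the left side is at most $V$. Now let each $\Gamma_j$ shrink to $I_j$.
\end{pf}

\begin{theorem}\label{t2}
If $\cS$ satisfies Hypothesis C and $V\le3$, then $\cS$ lies on a sphere or on a plane. Moreover $X$ and $N$ have limits at every vertex, and at each vertex that satisfies {\rm(E)},
\begin{equation}\label{cf}
\cos^2\gamma_1+\cos^2\gamma_2+2\cos\gamma_1\cos\gamma_2\cos2\alpha\le\sin^22\alpha .
\end{equation}
\end{theorem}

\begin{pf}
The first statement is contained in Theorem~\ref{t1}. Consider a vertex that satisfies (E), with $U$ connected. If $\cS$ lies on a sphere, the limit set of $X$ at the vertex is a nonempty connected subset of the intersection of the sphere with $\cL$. So it is a point. If $\cS$ lies on a plane, that plane does not contain $\cL$, since the connected set $X(U)$ avoids $\cL$ and meets both faces, and is not contained in one half plane bounded by $\cL$. As $\operatorname{dist}(X,\cL)\to0$, the plane cuts $\cL$ in one point, and $X$ tends to it.

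Thus $X$ has a limit at every vertex, and hence $N$ has a limit $N_0$. Since $N_0\cdot\nu_k=\cos\gamma_k$ and $\nu_1\cdot\nu_2=-\cos2\alpha$, the inequality \eqref{cf} says that the Gram determinant of $N_0,\nu_1,\nu_2$ is nonnegative.
\end{pf}

For $2\alpha<\pi$, \eqref{cf} is equivalent to $\cos(\gamma_1+\gamma_2)\le-\cos2\alpha\le\cos(\gamma_1-\gamma_2)$, that is, to $(\gamma_1,\gamma_2)\in\cQ$. Counting planes as spheres, as is done in \cite{FM}, we obtain:

\begin{corollary}
Theorems 1--4 of \cite{FM} hold for all contact angles and all dihedral angles. For $V=3$ neither global embeddedness nor a sign condition on $H$ is needed; in particular, Conjecture~1 of \cite{FM} is true. No surface satisfying Hypothesis C with $V\le3$ has a vertex of type {\rm(E)} on a convex edge with data outside the closed rectangle $\cQ$.
\end{corollary}

\section{The case of tangential contact}\label{s5}

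It remains to prove \eqref{holder} when the contact angle is $0$ or $\pi$. The substitution that defines $f$ is then singular, and we work with the Gauss map instead. We keep the normalization $a<b=0$ and \eqref{wall}.

\begin{lemma}\label{l5}
If $|c|=1$, then $Y=O(|z|^{9/10})$ as $z\to0$.
\end{lemma}

\begin{pf}
We first show that $N$ is continuous up to $0$. By (E) the surface is a graph, so the Jacobian $\lambda N_3$ of $Y$ does not change sign. Thus $N$ lies in a closed hemisphere. Let
\[
g=\frac{N_1\pm iN_2}{1+|N_3|}
\]
be its stereographic projection to the closed unit disk, with the sign chosen so that the projection reverses orientation. The trace-free part $dN+H\,dX$ of $dN$ is anticonformal, and so it does not contribute to $g_{\bar z}$. Hence $|g_{\bar z}|\le C|G|$.

Let $I^*$ be the set of points of $(a,0)$ where $\lambda>0$. It has full measure, because $\Phi$ vanishes on its complement. On $I^*$ write $Y_y=|h'|e^{i\varphi}$ with $-2\alpha\le\varphi\le0$. Then $g^2=-e^{\pm2i\varphi}$.

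The function $\varphi$ is nondecreasing. To see this, take $x_1<x_2$ in $I^*$. For small $\delta$ the curve $|Y|=\delta$, traversed with increasing $\arg Y$, runs close to $I$ from the left arc to the right arc. It meets each line $x=x_k$ exactly once, since $|Y|$ is strictly increasing in $y$ on these lines near the axis. It therefore meets $x=x_1$ first. Letting $\delta\to0$, we get $\varphi(x_1)\le\varphi(x_2)$.

Fix $x_0\in(a,0]$, and recall that $g$ is constant for $x>0$. We have shown that, outside a null set, the boundary values of $g^2$ have one-sided limits $\ell_-$ and $\ell_+$ at $x_0$, both of modulus one. Consider the functions $g^2(x_0+rz)$ on the half annulus $\frac12<|z|<2$, $y>0$, as $r\to0$. By Lemmas \ref{seg} and \ref{small}, their $\bar z$-derivatives tend uniformly to zero. Subtracting the Cauchy transforms of these derivatives, we see that they differ by $o(1)$ from uniformly bounded holomorphic functions.

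By the two-constants theorem, $g^2(x_0+rz)$ tends uniformly to $\ell_-$ on the part of the unit semicircle where $x\le0$, and to $\ell_+$ on the part where $x\ge0$. So $\ell_-=\ell_+$, and $g^2$ has a limit of modulus one at $x_0$. By connectedness, so has $g$. Thus $N$ extends continuously to a small closed half disk $K$ about $0$, with $N_3=0$ on the diameter and $N(0)=(0,c,0)$. We take $K$ so small that $N_2\ne0$ on it.

The Weingarten equations give
\[
N\times N_x=-(N+2HX)_y,\qquad N\times N_y=(N+2HX)_x .
\]
With $v=N_3/N_2$ and $w=N_1+2HX_1$, their first components read
\[
N_2^2\,v_x=-w_y,\qquad N_2^2\,v_y=w_x .
\]
In particular $\operatorname{div}(N_2^2\nabla v)=0$. The function $v$ is continuous on $K$ and vanishes on the diameter. Test the equation with $\chi^2(|v|-\delta)_+\operatorname{sgn}v$, where $\chi$ is a cutoff function about $0$, and let $\delta\to0$. This shows that $v\in W^{1,2}$ near $0$.

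The odd reflection of $v$ is therefore a weak solution, in a full disk, of a divergence form equation with a continuous positive coefficient. By the interior $L^p$ estimates for such equations, $\nabla v$ belongs to $L^p$ near $0$ for every finite $p$. The same then holds for $\nabla w$, so $w$ is H\"older continuous with exponent $9/10$ up to the diameter. For $x>0$ we have $w=2HX_1$ with $H>0$. Hence $|Y|\le C|x|^{9/10}$ on the diameter of $K$.

The subharmonic functions \eqref{sub} are now bounded above by $C\re\bigl((-iz)^{9/10}\bigr)$ on $\partial K$, and therefore on $K$. Since $e$ is arbitrary, $|Y|\le C|z|^{9/10}$.
\end{pf}

\appendix
\section*{Appendix}

Away from the vertices of type (E), the Contact Condition was used only to make the arcs curvature lines. So Theorem~\ref{t1} holds for every constant mean curvature disk that is bounded by curvature lines and is merely continuous at its corners. We show here that, as in \cite{Ch}, smooth corners with angle at least $\pi$ may be left out of the count.

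Suppose that near $v_j$ the surface is a $C^1$ immersion of a closed plane sector of angle $\omega\ge\pi$, with isometric differential at the apex. If $\omega=\pi$, suppose also that the curvatures are bounded. Let $\Phi\not\equiv0$. By Lemma~\ref{seg}, $I_j$ is a point, say $0$.

For any $k>1$, the map from the $z$-plane to the sector is $k$-quasiconformal near $0$. Compose it with the power $\pi/\omega$ and reflect. The resulting $k$-quasiconformal map is H\"older continuous with exponent $1/k$. So the half disk $|z|<r$ goes into a sector of radius $O(r^{\omega/(\pi k)})$.

If $\omega>\pi$, it follows that $Y=o(|z|)$, and Lemmas \ref{int} and \ref{dbar}(iii) give $\Phi=o(|z|^{-1})$. If $\omega=\pi$, then $|\Phi|\le C\lambda$, so the integral of $|\Phi|$ over the half disk is $O(r^{2/k})=o(r)$ for $k<2$. In neither case can $\Phi$ have a pole at $0$. By \eqref{arg}, $\ind\Gamma_j\le0$. Hence Theorem~\ref{t1} remains true if $V$ counts only the other vertices.

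\end{document}
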